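\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Short proofs for metric spheres glued from two hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the metric space obtained by gluing two round hemispheres along a circle homeomorphism $g$. Ikonen proved that if $X$ is quasiconformally equivalent to $\Sp^2$, then $g$ is a welding homeomorphism with conformally removable welding curves. He also characterized the bi-Lipschitz $g$ in terms of $X$, and gave a sufficient condition for the quasiconformal equivalence in terms of exponentially integrable distortion.

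We give short proofs of these theorems, with the same hypotheses and constants. The proofs use neither the tangent theory of harmonic measure nor the uniformization theory of metric surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the geodesic distance of the unit sphere $\Sp^2$. The equator $\Sp^1$ separates the open southern hemisphere $Z_1$ from the open northern hemisphere $Z_2$. Fix an orientation-preserving homeomorphism $g\colon\Sp^1\to\Sp^1$, and form a set $Z$ from the disjoint union of $\overline Z_1$ and $\overline Z_2$ by attaching each $x\in\partial Z_1$ to $g(x)\in\partial Z_2$.

A \emph{chain} is a finite sequence in $Z$ in which any two consecutive points belong to a common closed hemisphere. Each step costs the $\sigma$-distance in that hemisphere, or the smaller of the two distances if both hemispheres qualify. The infimal total cost defines a pseudodistance $d_Z$. Let $(X,d)$ be the associated metric space, called $\widetilde Z$ in \cite{Iko}, and let $j_i\colon\overline Z_i\to X$ be the natural maps. Thus $j_1=j_2\circ g$ on $\Sp^1$. The set $S=j_1(\Sp^1)$ is the \emph{seam}.

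We reprove the four principal theorems of Ikonen's paper \cite{Iko}. The first two concern bi-Lipschitz gluings.

\begin{thm}[{\cite[Theorem 1.1]{Iko}}]\label{thm:mass}
The following are equivalent.
\begin{enumerate}
\item $g$ is $L$-bi-Lipschitz for some $L$.
\item $X$ is $L'$-bi-Lipschitz homeomorphic to $\Sp^2$ for some $L'$.
\item For some $C'$ and all $y\in S$,
$\liminf_{r\to0^+}\Ha^2(\overline B(y,r))/(\pi r^2)\le C'$.
\end{enumerate}
One can take $L'=L$ in (1)$\Rightarrow$(2), $C'=(L')^4$ in (2)$\Rightarrow$(3), and $L=\pi C'$ in (3)$\Rightarrow$(1).
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Iko}}]\label{thm:jac}
If $g$ is $L$-bi-Lipschitz, then for $K=L^4$ and $C=L^2$ there are a $1$-quasiconformal $\varphi\colon\Sp^2\to X$ and a $K$-quasiconformal $h\colon\Sp^2\to\Sp^2$ with
\begin{equation}\label{eq:jac}
C^{-1}J_h\le J_\varphi\le CJ_h\quad\text{almost everywhere.}
\end{equation}
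Conversely, if such $\varphi$ and $h$ exist for some $K$ and $C$, then $g$ is $\pi(KC)^2$-bi-Lipschitz.
\end{thm}

For (3)$\Rightarrow$(1), we place a triangle inside a ball centred at a point of differentiability of $g$. This is a reduced form of the area estimate in \cite[Section 5]{Iko}. It does not need the formula for the length measure of the seam on which that estimate rests.

Following \cite{Iko}, call a smooth strictly increasing function $\Ad\colon[1,\infty)\to[0,\infty)$ \emph{admissible} if $\Ad(1)=0$, if $\int_1^\infty t^{-2}\Ad(t)\,dt=\infty$, and if $t\Ad'(t)$ is eventually increasing and tends to $\infty$.

\begin{thm}[{\cite[Theorems 1.5 and 6.4]{Iko}}]\label{thm:dist}
Suppose that $g^{-1}$ is absolutely continuous and that $g$ extends to a homeomorphism $\psi$ of $\overline Z_2$ having finite distortion $K_\psi$ in $Z_2$. If $\exp\Ad(K_\psi)\in L^1(Z_2)$ for an admissible $\Ad$, then $X$ is quasiconformally equivalent to $\Sp^2$.
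\end{thm}

Exponentially integrable distortion is the case $\Ad(t)=p(t-1)$ with $p>0$. Quasisymmetric $g$ with absolutely continuous inverse are covered through the Beurling--Ahlfors extension \cite{BA}.

The original proof builds local coordinates with Rajala's uniformization machinery \cite{Raj}, using capacity estimates and Stoilow factorization, and then applies a local-to-global uniformization theorem. We instead solve one Beltrami equation and show that the solution is a Sobolev map on $X$ by approximating it with Lipschitz functions. The approximation, Lemma \ref{lem:density}, adapts Zhikov's argument for scalar weights \cite{Zhi}, which combines duality with Lipschitz truncation; see also \cite{APS}.

We call $g$ a \emph{welding homeomorphism} if $g=\phi_2^{-1}\circ\phi_1$ on $\Sp^1$, where $\phi_1,\phi_2$ map $Z_1,Z_2$ conformally onto the two sides of a Jordan curve $\mathcal C$, called a \emph{welding curve}. The curve is \emph{conformally removable} if the only homeomorphisms of $\Sp^2$ conformal off $\mathcal C$ are the M\"obius maps.

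\begin{thm}[{\cite[Theorem 1.6]{Iko}}]\label{thm:weld}
Suppose that $X$ is quasiconformally equivalent to $\Sp^2$. Then $X=(Z,d_Z)$, there is a $1$-quasiconformal homeomorphism $\Sp^2\to X$, and $g$ is a welding homeomorphism all of whose welding curves are conformally removable.
\end{thm}

As in \cite{Iko}, removability comes from a modulus inequality valid for every welding. There the inequality is derived from deep theorems relating the two harmonic measures of a Jordan curve to its tangents. We replace these by the remark that, among parallel lines, only countably many can carry positive harmonic measure. The model for this step is the classical line-by-line proof that sets of $\sigma$-finite length are removable \cite[Theorem 35.1]{Vai}.

The closest later work known to us is \cite[Theorem 1.5]{Nta}. There Ntalampekos shows that a compact planar set is conformally removable if some quasiconformal map onto a metric surface sends it to a set of $\sigma$-finite length. This gives another route to the removability assertion. We use no result of \cite{Iko} or \cite{Nta}.

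Section \ref{sec:prelim} collects standard tools and Section \ref{sec:hemi} the elementary properties of $X$. Theorem \ref{thm:weld} is proved in Section \ref{sec:weld}, Theorems \ref{thm:mass} and \ref{thm:jac} in Section \ref{sec:mass}, and Theorem \ref{thm:dist} in Section \ref{sec:dist}. Section \ref{sec:end} contains closing comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|B|$ for the length of a subset of $\mathbb R$ or $\Sp^1$. Surfaces carry the Hausdorff measure $\Ha^2$, normalized to agree with area, and we omit it from integrals. The \emph{Jacobian} $J_f$ of a homeomorphism $f$ is the density of the absolutely continuous part of $B\mapsto\Ha^2(f(B))$. The modulus $\Mod\Gamma$ of a path family is the infimum of $\int\rho^2$ over Borel $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all rectifiable $\gamma\in\Gamma$. ``Almost every path'' means all paths outside a family of modulus zero. Rectifiable paths are parametrized by arc length.

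\subsection{Metric Sobolev spaces}
A Borel function $\rho\ge0$ is a \emph{weak upper gradient} of a continuous map $f$ if, for almost every path $\gamma$, the distance between the ends of $f\circ\gamma$ is at most $\int_\gamma\rho\,ds$. The same then holds on all subpaths of almost every path. We write $f\in N^{1,2}$ if $f$ has a weak upper gradient in $L^2$. In that case it has a minimal one, $\rho_f$. We use the following facts from \cite[Chapters 5--7]{HKST}.

\begin{itemize}
\item[(S1)] Almost every path has zero length in a given null set, and a given $L^2$ function is integrable along almost every path. If $\rho_n\to\rho$ in $L^2$, then for a subsequence $\int_\gamma|\rho_n-\rho|\,ds\to0$ on almost every path.
\item[(S2)] A continuous function $u$ on an open subset of $\Sp^2$ is in $N^{1,2}$ exactly when its distributional gradient is in $L^2$, and then $\rho_u=|\nabla u|$. Minimal weak upper gradients are compatible with restriction to open sets.
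\end{itemize}

The next lemma is how we cross the seam. It is the real-valued form of \cite[Lemma 2.2]{Iko}.

\begin{lemm}\label{lem:line}
Let $w\colon[a,b]\to\mathbb R$ be continuous, let $\rho\ge0$ be integrable, and let $E\subset[a,b]$ be closed with $|w(E)|=0$. If $|w(t)-w(s)|\le\int_s^t\rho$ whenever $[s,t]\cap E=\emptyset$, then this inequality holds for all $s<t$.
\end{lemm}
\begin{proof}
The interval $w([s,t])$ is covered by $w(E)$ and the sets $w(I)$, where $I$ runs through the components of $[s,t]\setminus E$. Each of them satisfies $|w(I)|\le\int_I\rho$.
\end{proof}

\begin{lemm}\label{lem:limit}
Let $u_n,u$ be continuous functions with $u_n\to u$ almost everywhere. If $\rho_n$ is a weak upper gradient of $u_n$ and $\rho_n\to\rho$ in $L^2$, then $\rho$ is a weak upper gradient of $u$.
\end{lemm}
\begin{proof}
By (S1), after passing to a subsequence, almost every path $\gamma$ satisfies $\int_\gamma|\rho_n-\rho|\,ds\to0$ and $u_n(\gamma(t))\to u(\gamma(t))$ for almost all $t$. The upper gradient inequality passes to the limit between any two such parameters. It extends to the end points by continuity.
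\end{proof}

\subsection{Quasiconformal mappings}
A homeomorphism $f$ is \emph{$K$-quasiconformal} if $K^{-1}\Mod\Gamma\le\Mod f\Gamma\le K\Mod\Gamma$ for all $\Gamma$. Between domains of $\Sp^2$ this is the classical notion, either inequality alone suffices, and the $1$-quasiconformal maps are the conformal and anticonformal ones \cite{AIM,Vai}. The geometric and analytic definitions agree in metric spaces as well.

\begin{thm}[{Williams \cite[Theorem 1.1]{Wil}}]\label{thm:wil}
Let $f$ be a homeomorphism between compact metric spaces of finite $\Ha^2$-measure. Then $\Mod\Gamma\le K\Mod f\Gamma$ for all $\Gamma$ if and only if $f\in N^{1,2}$ and $\rho_f^2\le KJ_f$ almost everywhere.
\end{thm}

\section{The glued space}\label{sec:hemi}

Three properties of $X$ can be read off from the chains.
\begin{itemize}
\item[(G1)] Each $j_i$ is $1$-Lipschitz. Conversely, two $L$-Lipschitz maps $f_i$ from $\overline Z_i$ to a metric space, with $f_1=f_2\circ g$ on $\Sp^1$, induce an $L$-Lipschitz map $f$ on $X$ with $f\circ j_i=f_i$.
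\item[(G2)] The maps $j_i|_{Z_i}$ are injective local isometries onto disjoint open sets whose union is $X\setminus S$. Indeed, a chain starting at $x\in Z_i$ either reaches the equator and costs at least $\sigma(x,\Sp^1)$, or stays in $Z_i$ and costs at least the $\sigma$-distance of its ends.
\item[(G3)] $X$ is compact, $\Ha^2(S)=0$ and $\Ha^2(X)=4\pi$. This follows from (G1) and (G2).
\end{itemize}
For a homeomorphism $\psi$ of $\overline Z_2$ extending $g$, define a continuous surjection $H_\psi\colon\Sp^2\to X$ by
\[
H_\psi=j_1\ \text{ on }\overline Z_1,\qquad H_\psi=j_2\circ\psi\ \text{ on }\overline Z_2 .
\]
If $j_1$ is injective on $\Sp^1$, then by (G2) we have $X=(Z,d_Z)$, and $H_\psi$ is a homeomorphism. One extension is always available: in longitude $\theta$ and latitude $t$, put $\psi_0(\theta,t)=(g(\theta),t)$.

\begin{lemm}\label{lem:seam}
\begin{enumerate}
\item[(a)] If $j_1$ is not injective on $\Sp^1$, it is constant on a nondegenerate arc.
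\item[(b)] If $g^{-1}$ is absolutely continuous, then $j_1$ is injective on $\Sp^1$, and $|j_1^{-1}(N)|=0$ for every $N\subset S$ with $\Ha^1(N)=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $x,y\in\Sp^1$ be distinct, and take a chain of cost less than $c$ joining them. By the triangle inequality in each hemisphere, deleting the points off the equator does not increase the cost. Each remaining step costs $|I_k|$ or $|g(I_k)|$ for an arc $I_k$ joining its ends. The union of these arcs is connected, so one of the two arcs $I$ between $x$ and $y$ satisfies
\begin{equation}\label{eq:cover}
I\subset\bigcup_kI_k,\qquad\sum_k\min\{|I_k|,|g(I_k)|\}<c .
\end{equation}

(a) By (G1), \eqref{eq:cover} gives $\diam j_1(I)\le\sum_k\diam j_1(I_k)<c$. If $j_1(x)=j_1(y)$, then one of the two arcs satisfies this for arbitrarily small $c$.

(b) By assumption, length has a density $m$ with respect to the measure $\mu(B)=|g(B)|$. The measure $\nu=\min\{1,m\}\,\mu$ has the same null sets as length, and $\nu(B)\le\min\{|B|,|g(B)|\}$. Let $\delta(x,y)$ be the smaller of the $\nu$-measures of the two arcs between $x$ and $y$. Then $(\Sp^1,\delta)$ is a circle with length measure $\nu$, and \eqref{eq:cover} gives $\delta(x,y)\le d(j_1(x),j_1(y))$. So $j_1|_{\Sp^1}$ has a $1$-Lipschitz inverse $S\to(\Sp^1,\delta)$, which proves both claims.
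\end{proof}

\section{Welding homeomorphisms}\label{sec:weld}

A \emph{welding map} is a homeomorphism $\Psi\colon X\to\Sp^2$ such that $\phi_i=\Psi\circ j_i$ is conformal in $Z_i$ for $i=1,2$. When $X=(Z,d_Z)$, Carath\'eodory's extension theorem shows that the welding curves of $g$ are exactly the images of $S$ under welding maps.

\begin{prop}\label{prop:key}
Let $X=(Z,d_Z)$ and let $\Psi$ be a welding map.
\begin{enumerate}
\item[(a)] $\Mod\Gamma\le\Mod\Psi^{-1}\Gamma$ for every path family $\Gamma$ in $\Sp^2$.
\item[(b)] If $\Psi\in N^{1,2}$, then $\Psi$ is $1$-quasiconformal.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Put $\mathcal C=\Psi(S)$. Let $G=|D\phi_i^{-1}|$ on $\phi_i(Z_i)$ and $G=0$ on $\mathcal C$. By (G2) and (G3), $G^2$ is the Jacobian of $\Psi^{-1}$, and $G\in L^2$.

Let $u\colon X\to\mathbb R$ be $1$-Lipschitz and set $w=u\circ\Psi^{-1}$. We claim that $w\in W^{1,2}$ and $|\nabla w|\le G$. The claim is local and conformally invariant, so we check it in a stereographic chart, with $G$ computed in the Euclidean metric of the chart.

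As $\ell$ runs through the lines parallel to a coordinate axis, the Borel sets $\phi_1^{-1}(\ell\cap\mathcal C)\subset\Sp^1$ are pairwise disjoint. Hence all but countably many of them have length zero. Since $u\circ j_1$ is Lipschitz, for all but countably many $\ell$ the set
\[
w(\ell\cap\mathcal C)=(u\circ j_1)\bigl(\phi_1^{-1}(\ell\cap\mathcal C)\bigr)
\]
has length zero. Off $\mathcal C$, the function $w=(u\circ j_i)\circ\phi_i^{-1}$ is locally Lipschitz with pointwise Lipschitz constant at most $G$. Also, $G$ is locally integrable on almost every $\ell$. By Lemma \ref{lem:line}, $w$ is locally absolutely continuous on almost every $\ell$, with derivative bounded by $G$. Thus $w\in W^{1,2}_{\loc}$, and both partial derivatives vanish almost everywhere on $\mathcal C$. The claim follows.

By (S2), $G$ is a weak upper gradient of $w$. Taking $u=d(z,\cdot)$ for $z$ in a countable dense subset of $X$, we see that $G$ is a weak upper gradient of $\Psi^{-1}$. Theorem \ref{thm:wil} gives (a).

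(b) Off the null set $S$ the map $\Psi$ is conformal, so $\rho_\Psi^2=J_\Psi$ almost everywhere by locality. Theorem \ref{thm:wil} gives the inequality opposite to (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weld}]
Let $f\colon X\to\Sp^2$ be quasiconformal. Suppose that $j_1$ is constant on a nondegenerate arc $I\subset\Sp^1$. The meridian segments from $I$ to latitude $-\pi/4$ form a family $\Gamma$ of positive modulus, and $\Mod j_1\Gamma\ge\Mod\Gamma$ by (G1) and (G2). But $fj_1\Gamma$ consists of nonconstant paths through a single point of $\Sp^2$, so it has modulus zero. This is a contradiction, and Lemma \ref{lem:seam}(a) gives $X=(Z,d_Z)$.

After composing $f$ with a reflection if necessary, the homeomorphism $f\circ H_{\psi_0}$ preserves orientation. By (G2), the maps $f\circ j_i|_{Z_i}$ are then orientation-preserving quasiconformal maps onto disjoint domains. The measurable Riemann mapping theorem \cite[Chapter 5]{AIM} provides a quasiconformal $T\colon\Sp^2\to\Sp^2$ whose Beltrami coefficient is that of $(f\circ j_i)^{-1}$ on each of these domains and zero elsewhere. So $\Psi=T\circ f$ is a quasiconformal welding map, and $g$ is a welding homeomorphism. By Theorem \ref{thm:wil} and Proposition \ref{prop:key}(b), $\Psi$ is $1$-quasiconformal.

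Let $\Psi'$ be any welding map. By Proposition \ref{prop:key}(a), the orientation-preserving homeomorphism $\Psi\circ(\Psi')^{-1}$ of $\Sp^2$ never decreases modulus, so it is M\"obius. Hence any two welding maps differ by a M\"obius map. If $M$ is a homeomorphism of $\Sp^2$ conformal off $\Psi'(S)$, then $M\circ\Psi'$ is again a welding map. Therefore $M$ is M\"obius.
\end{proof}

\section{Area bounds at the seam}\label{sec:mass}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
(1)$\Rightarrow$(2). The spherical metric is $dt^2+\cos^2t\,d\theta^2$, so $\psi_0$ and $\psi_0^{-1}$ multiply lengths by at most $L$. As $\overline Z_2$ is convex, both are $L$-Lipschitz. Splitting geodesics at the equator shows that $H_{\psi_0}$ is $L$-Lipschitz. Its inverse is induced by the identity of $\overline Z_1$ and by $\psi_0^{-1}$, so it is $L$-Lipschitz by (G1).

(2)$\Rightarrow$(3). A ball of radius $r$ in $X$ lies in the $L'$-Lipschitz image of a spherical cap of radius $L'r$. Its measure is therefore at most $(L')^4\pi r^2$.

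(3)$\Rightarrow$(1). Regard $g$ as an increasing function of the longitude. Suppose that it is differentiable at $\theta$, let $b>g'(\theta)$, and put $y=j_1(\theta,0)$. For small $|s|$ and $t>0$, follow a meridian to the seam and then the northern copy of the equator. This gives
\[
d\bigl(j_1(\theta+s,-t),y\bigr)\le t+|g(\theta+s)-g(\theta)|\le t+b|s| .
\]
So for small $r$, the ball $\overline B(y,r)$ contains the image of the triangle $\{t>0,\ t+b|s|\le r\}$. By (G2), this image has measure $(1+o(1))r^2/b$. Hence $\pi C'\ge1/b$, and $g'\ge1/(\pi C')$ almost everywhere. Since $g$ is increasing, every arc $I$ satisfies $|g(I)|\ge\int_Ig'\ge|I|/(\pi C')$. Thus $g^{-1}$ is $\pi C'$-Lipschitz. Exchanging the hemispheres gives the same for $g$.
\end{proof}

\begin{rem}
The refined constant of \cite[Section 5]{Iko} comes out in the same way. If $g'(\theta)<b<1$, the ball contains a northern half-disk of radius $r$ and all the southern half-disks with centre $(\theta+s,0)$ and radius $r-b|s|$. After rescaling by $1/r$, the southern ones fill out half of the convex hull of the unit disk and the points $(\pm1/b,0)$. Hence
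$\pi C'\ge\pi/2+\arcsin b+\sqrt{1-b^2}/b$.
In particular, the bi-Lipschitz constant of $g$ tends to $1$ as $C'\to1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
If $g$ is $L$-bi-Lipschitz, Theorem \ref{thm:mass} gives an $L$-bi-Lipschitz homeomorphism $\Phi\colon X\to\Sp^2$. It changes area by a factor of at most $L^2$ and modulus by a factor of at most $L^4$. Take a $1$-quasiconformal $\varphi$ from Theorem \ref{thm:weld} and put $h=\Phi\circ\varphi$.

Conversely, assume \eqref{eq:jac}, and put $\Phi=h\circ\varphi^{-1}$ and $\Lambda=\sqrt{KC}$. Each $\varphi^{-1}\circ j_i$ is conformal or anticonformal in $Z_i$. So $\Phi\circ j_i$ is $K$-quasiconformal there, with Jacobian in $[C^{-1},C]$. Its differential is thus bounded by $\Lambda$, and it is $\Lambda$-Lipschitz on the convex set $\overline Z_i$. By (G1), $\Phi$ is $\Lambda$-Lipschitz.

In particular $\Phi(S)$ has zero area, so $J_{\Phi^{-1}}\le C$ almost everywhere. Theorem \ref{thm:wil} now gives $\rho_{\Phi^{-1}}\le\Lambda$. For each $z\in X$, the continuous function $d(z,\Phi^{-1}(\cdot))$ on $\Sp^2$ then has distributional gradient bounded by $\Lambda$, by (S2), and so is $\Lambda$-Lipschitz. Hence $\Phi$ is $\Lambda$-bi-Lipschitz. By Theorem \ref{thm:mass}, $g$ is bi-Lipschitz with constant $\pi\Lambda^4=\pi(KC)^2$.
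\end{proof}

\section{Extensions of finite distortion}\label{sec:dist}

A planar homeomorphism $\psi\in W^{1,1}_{\loc}$ has \emph{finite distortion} $K_\psi$ if $1\le K_\psi<\infty$ and $|D\psi|^2\le K_\psi\det D\psi$ almost everywhere. We identify $\Sp^2$ conformally with $\widehat{\mathbb C}$ so that $Z_2$ is the unit disk $\mathbb D$. We quote two results of the planar theory.

\begin{thm}\label{thm:planar}
Let $\Ad$ be admissible.
\begin{enumerate}
\item[(a)] Let $\mu$ be measurable, with $|\mu|<1$ almost everywhere and $\mu=0$ outside $\mathbb D$. If $\exp\Ad\bigl(\frac{1+|\mu|}{1-|\mu|}\bigr)\in L^1(\mathbb D)$, then some orientation-preserving homeomorphism $F$ of $\widehat{\mathbb C}$ of class $W^{1,1}$ satisfies $F_{\bar z}=\mu F_z$ almost everywhere.
\item[(b)] If $\psi\colon\mathbb D\to\mathbb D$ is a homeomorphism of finite distortion with $\exp\Ad(K_\psi)\in L^1$, then $\psi$ maps null sets to null sets and $\psi^{-1}\in W^{1,2}_{\loc}$.
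\end{enumerate}
\end{thm}

Part (a) is David's theorem \cite{Dav} in the form given in \cite[Section 20.5]{AIM}; see also \cite[Section 4]{RSY}. Part (b) is \cite[Theorem 1.1]{KKMOZ} together with \cite[Theorem 1.3]{HK}. Recall also from \cite[Section 3.3]{AIM} that a planar $W^{1,1}_{\loc}$ homeomorphism $F$ is differentiable almost everywhere, that $\int|\det DF|$ is at most the area of its image, and that $W^{1,2}_{\loc}$ homeomorphisms map null sets to null sets. So in (b), $D\psi$ is invertible almost everywhere, and the change of variables formula holds for $\psi$.

\begin{lemm}\label{lem:density}
Let $K\ge1$ satisfy $\exp\Ad(K)\in L^1(\Sp^2)$ for an admissible $\Ad$. Let $A$ be a measurable field of symmetric operators on the tangent planes of $\Sp^2$, with eigenvalues in $[1/K,K]$, and put $E(w)=\int\langle A\nabla w,\nabla w\rangle$. If $w\in W^{1,1}(\Sp^2)$ and $E(w)<\infty$, then there are Lipschitz functions $w_n$ with $E(w-w_n)\to0$ and $w_n\to w$ almost everywhere.
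\end{lemm}
\begin{proof}
Since $\Ad(t)/\log t\to\infty$, we have $K\in L^2$. So Lipschitz functions have finite energy $E$, and $\|\nabla v\|_1^2\le\|K\|_1E(v)$ for all $v\in W^{1,1}$. By the Poincar\'e inequality, the $W^{1,1}$ functions of finite energy and mean zero form a Hilbert space under $E$, continuously embedded in $L^1$. It therefore suffices to show that an element $v$ that is $E$-orthogonal to all Lipschitz functions has $E(v)=0$. Put
\[
b=\bigl(K\langle A\nabla v,\nabla v\rangle\bigr)^{1/2},\quad\text{so that}\quad
|\nabla v|\le b,\quad|A\nabla v|\le b,\quad\int b^2/K=E(v).
\]

We use the standard Lipschitz truncation \cite[Section 6.6]{EG}. For an absolute constant $c$ and each $\lambda>0$, there is a $c\lambda$-Lipschitz function $v_\lambda$ that equals $v$ outside a set $B_\lambda$ with
\[
\lambda\,\Ha^2(B_\lambda)\le c\int_{\{|\nabla v|>\lambda\}}|\nabla v| .
\]
(Up to a null set, $B_\lambda$ is the set where the maximal function of $|\nabla v|$ exceeds $2\lambda$.) Since $\nabla v_\lambda=\nabla v$ almost everywhere off $B_\lambda$, orthogonality to $v_\lambda$ gives
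\[
\int_{\Sp^2\setminus B_\lambda}\frac{b^2}{K}
=-\int_{B_\lambda}\langle A\nabla v,\nabla v_\lambda\rangle
\le c\lambda\int_{B_\lambda}b
\le c(1+c)\,\lambda\int_{\{b>\lambda\}}b .
\]
The left side tends to $E(v)$ as $\lambda\to\infty$. It remains to prove
\begin{equation}\label{eq:tail}
\liminf_{\lambda\to\infty}\ \lambda\int_{\{b>\lambda\}}b=0 .
\end{equation}

For $\lambda\ge1$ let $k(\lambda)=\Ad^{-1}(5\log\lambda)$. Substitution and integration by parts give
\begin{equation}\label{eq:div}
\int_1^\infty\frac{d\lambda}{\lambda k(\lambda)}
=\frac15\int_1^\infty\frac{\Ad'(t)}{t}\,dt
\ge\frac15\int_1^\infty\frac{\Ad(t)}{t^2}\,dt=\infty .
\end{equation}
By Chebyshev's inequality, the set $U_\lambda=\{K>k(\lambda)\}$ has area $O(\lambda^{-5})$. H\"older's inequality then yields
\[
\lambda\int_{U_\lambda}b\le\lambda\,E(v)^{1/2}\,\|K\|_2^{1/2}\,\Ha^2(U_\lambda)^{1/4}\longrightarrow0 .
\]
The remaining part $\beta(\lambda)=\lambda\int_{\{b>\lambda\}\setminus U_\lambda}b$ satisfies, by Fubini's theorem,
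\[
\int_1^\infty\frac{\beta(\lambda)}{\lambda k(\lambda)}\,d\lambda
\le\int_1^\infty\int_{\{b>\lambda\}}\frac bK\ d\lambda
\le\int\frac{b^2}K<\infty .
\]
By \eqref{eq:div}, $\liminf_{\lambda\to\infty}\beta(\lambda)=0$, and \eqref{eq:tail} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
By Lemma \ref{lem:seam}(b), $X=(Z,d_Z)$ and $H=H_\psi$ is a homeomorphism. Use (G2) to identify $X\setminus S$ with the disjoint union of $Z_1$ and $Z_2$, so that $H$ is the identity on $Z_1$ and $\psi$ on $Z_2$. By Theorem \ref{thm:planar}(b), $H$ and $H^{-1}$ map null sets to null sets, and $H^{-1}\in W^{1,2}_{\loc}$ off $S$.

Let $K=1$ on $Z_1$ and $K=K_\psi$ on $Z_2$. The field $A=J_H\,(DH^*DH)^{-1}$ has eigenvalues in $[1/K,K]$; let $E$ be its energy. For $w\in W^{1,1}(\Sp^2)$, let $R_w$ be a Borel function on $X$ with $R_w\circ H=|dw\circ(DH)^{-1}|$ almost everywhere. A change of variables gives
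\begin{equation}\label{eq:energy}
\int_XR_w^2=E(w).
\end{equation}

\emph{Claim.} If $w\in W^{1,1}(\Sp^2)$ is continuous and $E(w)<\infty$, then $R_w$ is a weak upper gradient of $u=w\circ H^{-1}$.

First let $w$ be Lipschitz. Off $S$ we have $u\in W^{1,2}_{\loc}$ and $|\nabla u|=R_w$ by the chain rule. By (S1) and (S2), almost every path $\gamma$ in $X$ has zero length in $S$, has $\int_\gamma R_w\,ds<\infty$, and satisfies the upper gradient inequality on each subpath avoiding $S$. For such a path, let $N$ be the set of points of $S$ that it visits. Then $\Ha^1(N)=0$, so $|j_1^{-1}(N)|=0$ by Lemma \ref{lem:seam}(b). Hence $u(N)=w(j_1^{-1}(N))$ has length zero. Lemma \ref{lem:line}, applied to $u\circ\gamma$ and the closed set $\gamma^{-1}(S)$, gives the upper gradient inequality on $\gamma$.

For general $w$, take $w_n$ from Lemma \ref{lem:density}. Then $w_n\circ H^{-1}\to u$ almost everywhere. Since $|R_{w_n}-R_w|\le R_{w_n-w}$, we also have $R_{w_n}\to R_w$ in $L^2$ by \eqref{eq:energy}. Lemma \ref{lem:limit} proves the claim.

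Now let $F$ be given by Theorem \ref{thm:planar}(a) for the Beltrami coefficient of $\psi$, extended by zero. Then $DF\circ(DH)^{-1}$ is complex linear almost everywhere. So each of the three coordinate functions $w$ of $F\colon\Sp^2\to\Sp^2\subset\mathbb R^3$ satisfies
\[
\langle A\nabla w,\nabla w\rangle\le|DF\circ(DH)^{-1}|^2J_H=\det DF,
\]
and hence $E(w)\le4\pi$. By the claim and \eqref{eq:energy}, the homeomorphism $\Psi=F\circ H^{-1}$ belongs to $N^{1,2}(X,\Sp^2)$. By (S2), each $\Psi\circ j_i$ is a $W^{1,2}$ homeomorphism on $Z_i$. Its differential is complex linear almost everywhere by the chain rule, so it is conformal by Weyl's lemma. Thus $\Psi$ is a welding map in $N^{1,2}$, and it is $1$-quasiconformal by Proposition \ref{prop:key}(b).
\end{proof}

\section{Concluding remarks}\label{sec:end}

The Beltrami equation supplies only the candidate map in Theorem \ref{thm:dist}. It is solvable for every quasisymmetric $g$, including singular ones, for which the whole seam collapses to a point \cite[Section 3]{Iko}. Quasiconformality on $X$ comes from the claim in the last proof, and the absolute continuity of $g^{-1}$ enters only through Lemma \ref{lem:seam}(b).

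The paper \cite{Iko} also computes the length measure of the seam, relates it to the tangents of welding curves, and constructs examples with points of positive capacity. The four theorems above do not depend on these results, and we have not reproved them.

\end{document}
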